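\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\M}{\mathcal M_\Lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\fl}{(-\Delta)^\gamma}
\newcommand{\UU}{\mathbf U}

\begin{document}

\title[The fractional Yamabe problem with three or more singularities]{The fractional Yamabe problem with three or more isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal metrics of constant positive fractional curvature $Q_\gamma$ on the two-sphere with finitely many singular points. For $\gamma$ close to $1$ we classify all solutions with three singular points. They form an open three-ball, explicitly parametrized by the Delaunay solution that describes one of the ends. For any set of $k\ge3$ points and $\gamma$ close to $1$, we prove that every solution is nondegenerate and that the solutions form a $k$-dimensional manifold. No condition is placed on the necksizes.
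\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $n\ge2$, $\gamma\in(0,1)$ and $\Lambda=\{p_1,\dots,p_k\}\subset\s^n$. The singular fractional Yamabe problem asks for positive functions $u\in C^\infty(\s^n\setminus\Lambda)\cap L^1(\s^n)$, unbounded near each $p_i$, such that
\begin{equation}\label{eq}
P_\gamma u=c_\gamma u^\beta\quad\text{in }\s^n\setminus\Lambda,\qquad \beta=\tfrac{n+2\gamma}{n-2\gamma}.
\end{equation}
Here $P_\gamma$ is the conformal fractional Laplacian of the round metric and $c_\gamma=P_\gamma1$. After stereographic projection $P_\gamma$ becomes $\fl$. Geometrically, $u$ defines a complete conformal metric of constant fractional curvature on $\s^n\setminus\Lambda$. We write $\M$ for the set of solutions, with the topology of locally uniform convergence.

The case $k=2$ is now understood. Caffarelli, Jin, Sire and Xiong \cite{CJSX} proved that solutions singular at $0$ and $\infty$ are radial. DelaTorre, del Pino, Gonz\'alez and Wei \cite{DDGW} constructed the Delaunay solutions, which are periodic in $\log|x|$ after a change of scale. That there are no others was shown for $n\ge3$ and $\gamma$ near $1$ in \cite{ADORW}, and for all $\gamma\in(0,1)$ by Jin, Liao and Xiong \cite{JLX1,JLX2}; see also \cite{Bogo} for $\gamma=1/2$ and \cite{ADKRWY} for higher orders. We denote by $\D$ the set of solutions singular exactly at $0$ and $\infty$, including the homogeneous one.

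One of the purposes of \cite{DDGW} was to supply the ends of solutions with more singular points. Ao, DelaTorre, Gonz\'alez and Wei \cite{ADGW} proved in this way that $\M\neq\emptyset$ for every $k\ge2$. Their solutions have very thin necks, as do those of Schoen \cite{Schoen} and of Mazzeo and Pacard \cite{MP} for scalar curvature. In the latter setting, Mazzeo, Pollack and Uhlenbeck \cite{MPU} showed that $\M$ is a $k$-manifold near each nondegenerate solution, and left open whether all solutions are nondegenerate. For constant mean curvature surfaces more is known. Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS} proved that the Alexandrov embedded surfaces of genus zero with three ends form an open three-ball, and Korevaar, Kusner and Ratzkin \cite{KKR} studied their nondegeneracy. These proofs use conjugate surfaces, which have no known counterpart here. We know of no published classification with $k\ge3$ for a Yamabe equation, local or nonlocal.

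We obtain such a classification for $n=2$. Any three points of $\s^2$ can be moved to $\infty$, $-e_1$, $e_1$ by a M\"obius map.

\begin{thm}\label{th1}
There is $\gamma_0<1$ such that the following holds for $n=2$, $\gamma\in(\gamma_0,1)$ and $\Lambda=\{\infty,-e_1,e_1\}$. For every $U\in\D$ and every $q\in(-1,1)$ there is exactly one $u\in\M$ with
\begin{equation}\label{model}
u(x)=U(x-qe_1)+O(|x|^{-3/2})\quad\text{as }|x|\to\infty .
\end{equation}
Every solution arises in this way from a unique pair $(U,q)$. The correspondence is a homeomorphism
\[
\M\cong\D\times(-1,1)\cong\R^3 .
\]
\end{thm}

Thus one end can be prescribed freely, and it determines the other two. For instance, the solutions that are cylindrical at a given end form exactly one open arc. Our second result allows any number of ends.

\begin{thm}\label{th2}
Let $\Lambda\subset\s^2$ consist of $k\ge3$ points. There is $\gamma(\Lambda)<1$ such that for $\gamma\in(\gamma(\Lambda),1)$:
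\begin{enumerate}
\item Every $u\in\M$ is nondegenerate. That is, if $P_\gamma\phi=\beta c_\gamma u^{\beta-1}\phi$ in $\s^2\setminus\Lambda$ and $\phi/u\to0$ at each point of $\Lambda$, then $\phi=0$.
\item $\M$ is a topological manifold of dimension $k$.
\end{enumerate}
\end{thm}

These theorems do not settle the problem in general. They are restricted to dimension two and to $\gamma$ near $1$, with thresholds that come from a compactness argument. Within that range they cover the whole noncompact space $\M$.

At $\gamma=1$ the exponent $\beta$ is infinite and there are no Delaunay ends, so there is no local classification to perturb. As $\gamma\to1$, a sequence of solutions may converge to a spherical metric with cone points, may collapse, or may concentrate at one point of $\Lambda$. Several of these limits are degenerate. We first prove a linear estimate along an end which is uniform in $\gamma$ and in the necksize. It reduces both theorems to statements on Jacobi fields of the limits. For three cone points the statement follows from the monotonicity of a product of Gamma functions. For the degenerate limits it is false, and we exclude the extra Jacobi fields by a flux identity that holds exactly for $\gamma<1$ and has a definite sign.

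Several ideas are borrowed. Translated Delaunay models go back to \cite{KMPS}, and the use of Killing Jacobi fields and their fluxes to \cite{MPU,MP}. Two-dimensional spaces of radial Jacobi fields are central in \cite{JLX1,ADKRWY}.

Section \ref{s2} describes the limit problem and the a priori bounds. Section \ref{s3} contains the analysis at one end. The theorems are proved in Section \ref{s4}.

\section{Set up of the problem}\label{s2}

\subsection{Limit case $\gamma=1$}

By a \emph{cone metric} we mean a metric $e^{2\varphi}|dz|^2$ of curvature one on $\s^2\setminus\Lambda$ with $\varphi=(\theta_i-1)\log|z|+O(1)$ in a local coordinate at $p_i$, where $0<\theta_i\le1$. The points with $\theta_i<1$ are its cone points. We recall the following from \cite{Troyanov,LT,Eremenko}. If there is no cone point the metric is round, and a single cone point is impossible. With two, the metric is a \emph{football}, rotationally symmetric about them. With three, the metric is determined by the angles, and it exists exactly when
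\begin{equation}\label{tro}
1-\theta_1<\theta_2+\theta_3<1+\theta_1,\qquad|\theta_2-\theta_3|<1-\theta_1 .
\end{equation}
The linearized equation is
\begin{equation}\label{lin0}
\Delta f+2e^{2\varphi}f=0\quad\text{in }\s^2\setminus\Lambda .
\end{equation}
The first lemma is classical; compare \cite{LT}.

\begin{lem}\label{bounded}
If there are at least three cone points, \eqref{lin0} has no nonzero bounded solution. For a football, the bounded solutions are the multiples of one rotationally symmetric function, which is nonzero at both cone points. For a round metric they are the first spherical harmonics.
\end{lem}

\begin{proof}
The quadratic differential $Q=f_{zz}-2\varphi_zf_z$ is holomorphic off the cone points. Near a cone point, $f_z=O(|z|^{\min(0,2\theta_i-1)-\epsilon})$ for every $\epsilon>0$, with the corresponding bound for $f_{zz}$. Hence $Q$ has at most a simple pole, and the gradient $X=e^{-2\varphi}f_{\bar z}\,\partial_z$ tends to zero there. By Stokes' theorem, $\int e^{-2\varphi}|Q|^2=\int Q\,\partial_{\bar z}X=0$. So $X$ is a holomorphic vector field vanishing at the cone points, and the three claims follow.
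\end{proof}

\begin{lem}\label{three}
Suppose that the cone points are $p_1=\infty$, $p_2=0$, $p_3=1$. Let $f$ solve \eqref{lin0}, with $f=O(|z|^{-3/2})$ at infinity and $f=A_i\log|z-p_i|+O(1)$ at $p_2,p_3$. Then $f=0$.
\end{lem}

\begin{proof}
We use the hypergeometric description of the metric \cite{Eremenko,ZZ}. Put $\Delta_i=(1-\theta_i^2)/4$. The equation
\[
\psi''+\Big(\frac{\Delta_2}{z^2}+\frac{\Delta_3}{(z-1)^2}+\frac{\Delta_1-\Delta_2-\Delta_3}{z(z-1)}\Big)\psi=0
\]
has solutions $\psi_\pm=(z-q)^{(1\pm\theta_1)/2}(1+O(z^{-2}))$, where
\[
(2q-1)(1-\theta_1^2)=\theta_2^2-\theta_3^2 .
\]
The metric is given by $2\theta_1e^{-\varphi}=c|\psi_+|^2+c^{-1}|\psi_-|^2$, with $c>0$ chosen so that this is single valued around $0$. Gauss' connection formula gives
\[
c^2=-\frac{\Gamma(1+\theta_1)^2}{\Gamma(1-\theta_1)^2}\prod_{\pm,\pm}
\frac{\Gamma\big(\frac12(1-\theta_1\pm\theta_2\pm\theta_3)\big)}{\Gamma\big(\frac12(1+\theta_1\pm\theta_2\pm\theta_3)\big)} .
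\]
In particular $\varphi$ depends smoothly on the angles. By Lemma \ref{bounded}, $f$ is the derivative of $\varphi$ in the direction $\dot\theta=(0,A_2,A_3)$. The decay of $f$ at infinity forces $\dot c=\dot q=0$. So $\varsigma=\theta_2^2-\theta_3^2$ is stationary.

Set $\mu=2(\theta_2^2+\theta_3^2)$, $a_l^\pm=2l+1\pm\theta_1$ and
\[
M(a)=a^2+\varsigma^2a^{-2},\qquad\text{so that}\quad
a^2(M(a)-\mu)=\big(a^2-(\theta_2+\theta_3)^2\big)\big(a^2-(\theta_2-\theta_3)^2\big).
\]
We use the formula
\[
\frac{\Gamma(y)^2}{\Gamma(y+x)\Gamma(y-x)}=\prod_{l\ge0}\Big(1-\frac{x^2}{(y+l)^2}\Big).
\]
At fixed $\theta_1$ and $\varsigma$ it gives
\[
\partial_\mu\log c^2=\frac1{M(a_0^-)-\mu}-\sum_{l\ge0}\Big(\frac1{M(a_l^+)-\mu}-\frac1{M(a_{l+1}^-)-\mu}\Big).
\]
By \eqref{tro}, $M(a_0^-)<\mu<M(a_0^+)$. Also $M$ is increasing on $[1,\infty)$, since $|\varsigma|<1$. Hence $\partial_\mu\log c^2<0$, and $\dot\mu=0$. Therefore $\dot\theta=0$ and $f=0$.
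\end{proof}

\subsection{Formulation of the problem}

From now on $n=2$, and we write
\[
\delta=1-\gamma\le\tfrac1{32},\qquad u=e^{\delta\varphi},\qquad V_u=\beta c_\gamma u^{\beta-1}=\beta c_\gamma e^{2\gamma\varphi}.
\]
The metric is $e^{2\varphi}|dx|^2$, and $\beta c_\gamma\to2$ as $\delta\to0$. We treat $u$ and its variations as conformal densities and keep the same letters in every stereographic coordinate. Unless stated otherwise, constants $C$ may depend on $\Lambda$ but not on $\gamma$ or on the solution. Constants implied by $O(\cdot)$ and $\asymp$ may depend on both.

Let $d$ be the distance to $\Lambda$. By \cite{CJSX}, an isolated singularity is either removable or satisfies $u\asymp d^{-\delta}$. A cutoff argument then shows that \eqref{eq} holds across $\Lambda$ in the sense of distributions. Hence, both on the sphere with the chordal distance and in the plane,
\begin{equation}\label{int}
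u(x)=\kappa\int|x-y|^{-2\delta}u(y)^\beta\,dy,\qquad\kappa=\frac{(1-\delta)4^\delta}{4\pi}.
\end{equation}

We often use the standard interior estimate
\begin{equation}\label{reg}
\|\phi\|_{C^{1,1/2}(B_{1/2})}\le C\|\fl\phi\|_{L^\infty(B_1)}+C\int\frac{|\phi|\,dx}{(1+|x|)^{2+2\gamma}},
\end{equation}
which is uniform as $\gamma\to1$. It follows by subtracting a potential with kernel proportional to $(|x|^{-2\delta}-1)/\delta$ and applying the mean value formula to the remainder. By interpolation, a bounded zeroth order term can be added to the operator. Under these bounds, distributional equations pass to the limit as $\gamma\to1$, with $\fl$ replaced by $-\Delta$.

\begin{lem}\label{reflect}
Let $u$ be a solution with at least one singular point, and let $B$ be an open round disc containing no singular point. Then $u\le u^*$ in $B$, where $u^*$ is the Kelvin transform across $\partial B$. In particular $\partial B$ is convex for the metric $e^{2\varphi}|dx|^2$.
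\end{lem}

\begin{proof}
This is the method of moving planes in integral form \cite{CLO}. By approximation we may assume that $\overline B$ contains no singular point, and that $B=\{x_1>0\}$. Then $u\in L^{\beta+1}(B)$. Let $u_\lambda$ be the reflection of $u$ in $\{x_1=\lambda\}$, and put $z=(u-u_\lambda)_+$ on $\{x_1>\lambda\}$. By \eqref{int} and the Hardy--Littlewood--Sobolev inequality,
\[
\|z\|_{\beta+1}\le C_\gamma\|u\|^{\beta-1}_{L^{\beta+1}(\{z>0\})}\|z\|_{\beta+1}.
\]
So $z=0$ for large $\lambda$. If $z=0$ for some $\lambda\ge0$, then $u<u_\lambda$ on $\{x_1>\lambda\}$ by \eqref{int}, because symmetry would send a singular point to a regular one. The same estimate then allows $\lambda$ to decrease, until it reaches $0$.
\end{proof}

It follows that $u$ is nonincreasing in the direction $e$ on every half-plane $\{e\cdot x>c\}$ free of singular points. It also follows that if $\Lambda$ lies on a circle, then $u$ is even with respect to that circle.

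Let $\mathcal S$ be the class of solutions in the plane whose singular set is finite, nonempty and contained in $\overline{B_1}\cup\{\infty\}$. We use polar coordinates $(r,\vartheta)$ and $t=\log r$.

\begin{lem}\label{apriori}
\begin{enumerate}
\item If $u\in\M$, then $|\nabla\varphi|+e^\varphi\le C/d$ on $\s^2$.
\item If $u\in\mathcal S$ and $r\ge2$, then
\[
-\frac2{r-1}\le\varphi_r\le0,\qquad|\varphi_\vartheta|\le\frac Cr,\qquad r^{2\gamma}V_u\le C.
\]
\item Let $u_j\in\mathcal S$, $\delta_j\to0$ and $r_j\to\infty$. Along a subsequence, $r_j^{2\gamma_j}V_{u_j}(r_jx)$ converges locally uniformly on $\R^2\setminus\{0\}$ to $r^{-2}W(t)$, where
\[
0\le W\le4,\qquad\int W\,dt\le4,\qquad W(\pm\infty)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Convexity of a circle of radius $\rho$ means $\partial_\nu\varphi\ge-1/\rho$, with $\nu$ the outer normal. Circles of radius comparable to $d$ through a given point give $|\nabla\varphi|\le C/d$. Restricting \eqref{int} to a ball of radius $d/2$ then gives $(de^\varphi)^{2\gamma}\le C$. For (2), use also the half-planes tangent to $B_1$, and the disc having the segment from $x/r$ to $x$ as a diameter.

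In (3), the limit exists and is radial by (2), and $|W'|\le2W$. Divide \eqref{int} by $u(x)$ and rescale. Since $u(y)/u(x)\to1$ on annuli and $\kappa\to1/4\pi$, we get $\int W\le4$. Finally $W(t)\ge W(t_0)e^{-2|t-t_0|}$, which gives the other two claims.
\end{proof}

We now describe the limits as $\gamma\to1$. For $u\in\M$ set $h=\kappa\int_{\s^2}u^\beta$ and $\nu=\kappa h^{-1}u^\beta\,dA$. Then $\nu$ is a probability measure and $u/h=\int|x-y|^{-2\delta}d\nu$. Splitting this integral near $x$ and using Lemma \ref{apriori}(1), we find
\begin{equation}\label{height}
4^{-\delta}h\le u\le Chd^{-C\delta},\qquad\|\nabla u\|_{L^1(\s^2)}\le C\delta h .
\end{equation}
Let $\delta_j\to0$ and $u_j\in\M$. Along a subsequence, $u_j/h_j\to1$ and $V_{u_j}\to2m$ locally uniformly, and
\[
\nu_j\to\nu=\frac{m\,dA}{4\pi}+\sum_i\alpha_i\delta_{p_i},\qquad
\nabla\varphi_j\to\nabla\varphi:=-\nabla\int_{\R^2}\log|x-y|^2\,d\nu(y),
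\]
the last formula being written in the plane. There are two alternatives. If $m\not\equiv0$, then $m=e^{2\varphi}$ is a cone metric with $\theta_i=1-2\alpha_i$. If $m\equiv0$, then $\sum\alpha_i=1$, and we call the limit \emph{flat}. In both cases, in a coordinate with $p_i=\infty$,
\begin{equation}\label{slope}
\nabla\varphi=-2(1-\alpha_i)\,x/r^2+o(1/r).
\end{equation}

\subsection{Periodic solutions}

We use the following classification \cite{JLX2}, in the form given in \cite[Theorem 1]{ADKRWY}. Up to a fixed factor, the positive solutions in $\R^2\setminus\{0\}$ that are singular at $0$ are
\[
r^{-\delta}v_\epsilon(t+\tau),\qquad0<\epsilon\le1,\quad\tau\in\R .
\]
Here $v_1\equiv1$. For $\epsilon<1$, $v_\epsilon$ is the unique profile with minimum $\epsilon$ at $t=0$. It is even and periodic, with one nondegenerate minimum and one nondegenerate maximum in each period. Moreover $v_\epsilon\to1$ uniformly as $\epsilon\to1$, and the linearized equation at $v_1$ has solutions $\cos\omega_*t$ and $\sin\omega_*t$ for some $\omega_*>0$. By \cite{CJSX} and the Kelvin transform, every $U\in\D$ satisfies
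\begin{equation}\label{mono}
U'<0,\qquad rU'+2\delta U>0 .
\end{equation}
Uniqueness and compactness show that $v_\epsilon$ depends continuously on $\epsilon$. So does its period $L_\epsilon$, because the extrema are nondegenerate. Taking $1-\epsilon$ and $2\pi\tau/L_\epsilon$ as polar coordinates gives a continuous bijection from an open disc onto $\D$.

\section{Technical results}\label{s3}

Throughout this section $\delta$ is below a small absolute constant. For a function $\phi$ on the plane, $\phi_0$ is its mean over circles, $\phi^\perp=\phi-\phi_0$, and $\phi_1$ is its component along $\cos\vartheta$ and $\sin\vartheta$.

\subsection{A linear estimate}

Call a radial function $\overline V$ \emph{admissible} if there are $u,\tilde u\in\mathcal S$ with
\[
0\le\overline V(r)\le\max_{|x|=r}\max\{V_u,V_{\tilde u}\}.
\]
Examples are $(V_u)_0$, and the potential in the linear equation for the difference of two elements of $\D$.

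\begin{prop}\label{main}
Given $r_0\ge2$ and $C_0$, there are $C$ and $R$ with the following property. Let $\overline V$ be admissible. Let $\phi\in L^1_{loc}(\R^2)$ be continuous for $r\ge r_0$, with $\phi=O(w)$ and
\[
r^{2\gamma}\,|\fl\phi-\overline V\phi|\le C_0r^{-1}\max_{|y|=r}|\phi|+Gw\qquad\text{for }r\ge r_0 .
\]
Assume one of the following:
\begin{enumerate}
\item[(i)] $w=r^a$ with $\frac98\le|a|\le\frac32$;
\item[(ii)] $w=r^{1/16}$ and $\phi$ is radial;
\item[(iii)] $w=w_\rho:=r^{-3/2}+\rho^{-3}r^{3/2}$ with $\rho\ge2r_0$, and $\phi_0=\phi_1=0$ on the circles $r=\rho$ and $r=2\rho$.
\end{enumerate}
Then $|\phi|\le C\big(\|\phi\|_{L^1(B_R)}+G\big)w$ for $r\ge2r_0$.
\end{prop}

\begin{proof}
By dilation we may take $r_0=2$. Let $M=\sup_{r\ge4}|\phi|/w$, and suppose first that $C_0=0$. We claim that for small $\delta$ and some $R_1$,
\begin{equation}\label{claim}
M\le C\Big(G+\|\phi\|_{L^1(B_4)}+\sup_{4\le r\le R_1}|\phi|/w\Big).
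\end{equation}
Otherwise there are $\delta_j\to0$ and $\phi_j$ with $M_j=1$ for which the bracket, with $R_1=j$, tends to zero. Choose $x_j$ with $|\phi_j(x_j)|\ge w_j(r_j)/2$, where $r_j=|x_j|\to\infty$. Set $\psi_j=\phi_j(r_j\cdot)/w_j(r_j)$. Then $|\psi_j|\le r^{3/2}+r^{-3/2}$ for $r\ge4/r_j$, and $\psi_j\to0$ in $L^1(B_{4/r_j})$. By \eqref{reg}, a subsequence converges to some $\psi\ne0$. By Lemma \ref{apriori}(3), the Fourier coefficient $y(t)$ of $\psi$ of order $l\ge0$ solves
\[
y''=(l^2-W)y,\qquad0\le W\le4,\quad W\in L^1(\R),\quad W(\pm\infty)=0 .
\]
For $l\ge1$, nonzero solutions are asymptotic to multiples of $e^{lt}$ or $e^{-lt}$ at each end. For $l=0$, no nonzero solution decays exponentially at either end.

If $l\ge2$, the bound $|y|\le Ce^{3|t|/2}$ makes $y$ decay at both ends. Then $\int y'^2+(l^2-W)y^2=0$, so $y=0$. Now let $l\le1$. In case (i), $y=O(e^{-9|t|/8})$ at one end, so $y=0$. The same holds in case (iii) if $r_j/\rho_j$ tends to $0$ or $\infty$. Otherwise, in case (iii), $y$ has two zeros at distance $\log2<\pi/2$, and $y=0$ by Sturm comparison. In case (ii) only $l=0$ occurs, and $y=O(e^{t/16})$, so $y=0$. This contradiction proves \eqref{claim}.

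The proof used the equation only for $r\ge4$. For general $C_0$ we may therefore add to $G$ the quantity
\[
C_0M/R_2+C_0\sup_{4\le r\le R_2}|\phi|/w,
\]
whose first term is absorbed when $R_2$ is large. Finally, \eqref{reg} bounds the suprema over bounded annuli by $C(G+\|\phi\|_{L^1(B_R)}+MR^{-1/4})$. The last term is absorbed when $R$ is large.
\end{proof}

Notice that the threshold for $\delta$ does not depend on $r_0$ or $C_0$.

\begin{cor}\label{temp}
Let $\fl\phi=V\phi$ for $r\ge r_0$, where $|V-\overline V|\le C_0r^{-2\gamma-19/16}$ and $\overline V$ is admissible. Suppose that
\begin{equation}\label{tb}
\phi_0=O(r^{1/16}),\qquad\phi^\perp=O(r^{-9/8}).
\end{equation}
Then these bounds hold for $r\ge8r_0$ with constant $C\|\phi\|_{L^1(B_R)}$, where $C$ and $R$ depend only on $r_0$ and $C_0$.
\end{cor}

\begin{proof}
Let $N=\|\phi\|_{L^1(B_R)}$. By (i), $|\phi|\le CNr^{5/4}$. So $r^{2\gamma}|(V-\overline V)\phi|\le CNr^{1/16}$, and (ii) bounds $\phi_0$. Then $r^{2\gamma}|(V-\overline V)\phi_0|\le CNr^{-9/8}$, and (i) bounds $\phi^\perp$.
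\end{proof}

\subsection{Radial solutions}

We call a solution of $\fl\phi=V_u\phi$ a \emph{Jacobi field} of $u$. For $U\in\D$, let $\mathcal J_U$ be the space of its radial Jacobi fields on $\R^2\setminus\{0\}$ that are bounded by a multiple of $r^{1/2}+r^{-1/2}$.

\begin{lem}\label{radial}
For each $\rho>0$, evaluation at $r=\rho$ and $r=2\rho$ is an open embedding $\D\to\R^2$ and an isomorphism $\mathcal J_U\to\R^2$. In particular $\D$ is homeomorphic to $\R^2$. If $J\in\mathcal J_U$ and $J/U\to0$ at infinity, then $J=0$.
\end{lem}

\begin{proof}
By dilation take $\rho=1$. Let $\phi$ be an element of $\mathcal J_U$ or a difference of two elements of $\D$, with $\phi(1)=\phi(2)=0$. Apply Proposition \ref{main}(iii) to $\phi(\cdot/\rho)$, whose norm in $L^1(B_R)$ is $O(\rho^{1/2})$. We get $\phi(x)=O(\rho^{-1})$ for each fixed $x\neq0$, so $\phi=0$. Invariance of domain, applied to the parametrization of $\D$ by a disc, gives the claims about $\D$.

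Given a direction in $\R^2$, choose $U_j\to U$ such that the two values of $U_j-U$ point in that direction. Normalize $U_j-U$ in $L^1(\s^2)$ and apply Proposition \ref{main}(ii) at both ends. A subsequence converges to a nonzero element of $\mathcal J_U$ whose two values point in the same direction. So evaluation is onto.

If $U$ is homogeneous, $\mathcal J_U$ is spanned by $r^{-\delta}\cos\omega_*t$ and $r^{-\delta}\sin\omega_*t$, and the last claim is clear. Otherwise, the dilation by one period acts on $\mathcal J_U$ and fixes $rU'+\delta U$. A Kelvin transform conjugates it to its inverse, so its eigenvalues are $1$ and $\pm1$. Its iterates cannot send a nonzero vector to zero in the limit.
\end{proof}

\subsection{Asymptotics at an end}

Every conformal vector field $K$ gives a Jacobi field $Ku=K\cdot\nabla u+\frac\delta2(\operatorname{div}K)u$. These are spanned by $\partial_\vartheta u$ and by
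\[
T_bu=-b\cdot\nabla u,\qquad Du=x\cdot\nabla u+\delta u,\qquad Z_su=2(s\cdot x)Du-r^2s\cdot\nabla u,
\]
where $b,s\in\R^2$.

\begin{lem}\label{killing}
Let $u\in\mathcal S$ be singular at infinity. Let $\phi$ be a Jacobi field for $r\ge2$ with $\phi=O(r^{-\delta})$ and $V_u^\perp\phi_0=O(r^{-2\gamma-3/2})$. Then $(\phi-T_bu)^\perp=O(r^{-3/2})$ for some $b$.
\end{lem}

\begin{proof}
We have $u\asymp r^{-\delta}$. By Lemma \ref{apriori}, $V_u^\perp=O(r^{-2\gamma-1})$ and $\partial_\vartheta u=O(r^{-1-\delta})$. By \eqref{reg}, $\nabla\partial_\vartheta u=O(r^{-2-\delta})$. Therefore
\[
T_bu=-u_0'\,\frac{b\cdot x}r+O(|b|r^{-2}),\qquad Z_su=(s\cdot x)(ru_0'+2\delta u_0)+O(|s|r^{-\delta}).
\]
Since $r^{2\delta}u_0\asymp r^\delta$, there are $c>0$ and arbitrarily large $\rho$ with $\rho u_0'(\rho)+2\delta u_0(\rho)\ge c\rho^{-\delta}$. For such $\rho$, choose a unit vector $(a,b,s)\in\R^5$ so that
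\[
\psi=a\phi+T_bu+Z_su
\]
has $\psi_1=0$ on $r=\rho$ and $r=2\rho$. This is possible because there are four conditions. The condition at $r=\rho$ gives $|s|=O(1/\rho)$. Hence
\[
r^{2\gamma}V_u^\perp\psi_0=O(r^{-3/2}+|s|r^{-1})=O(w_\rho),
\]
uniformly in $\rho$. Proposition \ref{main}(iii), applied to $\psi^\perp$ with $\overline V=(V_u)_0$, gives $\psi^\perp=O(w_\rho)$ uniformly in $\rho$.

Letting $\rho\to\infty$, we obtain a unit vector $(a,b)$ with $(a\phi+T_bu)^\perp=O(r^{-3/2})$. If $a=0$, then $u_0'=O(r^{-3/2})$, which contradicts $u_0\asymp r^{-\delta}$.
\end{proof}

An \emph{adapted} coordinate at $p_i$ is a stereographic coordinate with $p_i=\infty$ and the other points of $\Lambda$ in $B_{1/4}$. We fix one at each $p_i$.

\begin{prop}\label{asym}
Let $u\in\M$. In the adapted coordinate at $p_i$ there is a unique pair $(U_i,q_i)\in\D\times\R^2$ with $u=U_i(\cdot-q_i)+O(r^{-3/2})$. The point $q_i$ lies in the convex hull of the other points of $\Lambda$, and
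\begin{equation}\label{unif}
|u-U_i(\cdot-q_i)|\le C\delta h\,r^{-3/2}\qquad\text{for }r\ge4 .
\end{equation}
The pair $(U_i,q_i)$ depends continuously on $u$.
\end{prop}

\begin{proof}
Apply Lemma \ref{killing} to $\phi=\partial_\vartheta u$, for which $\phi_0=0$. The field $\partial_\vartheta u-T_bu$ is the derivative of $u$ under rotations about some point $q$, and it is $O(r^{-3/2})$. So in polar coordinates about $q$ we have $u^\perp=O(r^{-3/2})$ and $\nabla u^\perp=O(r^{-5/2})$. There are arbitrarily large $r$ with $u_0'(r)\le-cr^{-1-\delta}$. If a line $\{e\cdot x=c'\}$ separated $q$ from the other points, with $e\cdot q>c'$, then $e\cdot\nabla u$ would be positive somewhere on it. This contradicts Lemma \ref{reflect}. So $q$ is in the convex hull, and we move it to the origin.

Now $\fl u_0=c_\gamma u_0^\beta+O(r^{-2\gamma-3/2})$. Along a sequence $\rho\to\infty$, the functions $\rho^\delta u(\rho\,\cdot)$ converge to an element of $\D$. By the openness in Lemma \ref{radial}, there are $U^\rho\in\D$ that agree with $u_0$ at $\rho$ and $2\rho$. Proposition \ref{main}(iii) gives $u_0-U^\rho=O(w_\rho)$ uniformly in $\rho$. A subsequence of $U^\rho$ converges to a solution $U$ with $u-U=O(r^{-3/2})$. It is singular at infinity, so $U\in\D$. The pair is unique, because two periodic profiles with ratio tending to $1$ coincide, and $|U'|\asymp r^{-1-\delta}$.

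Let $N=\|u-U\|_{L^1(B_R)}$. By Proposition \ref{main}(i), $|u-U|\le CNr^{-3/2}$. So $|u-U|\le N/(2|B_R|)$ at a fixed distant point. By \eqref{height} and $|\nabla\log U|\le2\delta/r$, both $u$ and $U$ differ from their values at that point by at most $C\delta(h+N)$ in $L^1(B_R)$. Thus $N\le N/2+C\delta(h+N)$, which gives \eqref{unif}. Here we may have to decrease $\delta$ in terms of $\Lambda$. Continuity follows from \eqref{unif} and uniqueness.
\end{proof}

We call $U_i(\cdot-q_i)$ the \emph{model} of $u$ at $p_i$. The \emph{centered} coordinate is the adapted one translated so that $q_i=0$. In it, \eqref{height} and \eqref{unif} give
\begin{equation}\label{pot}
|\varphi-\delta^{-1}\log U_i|+r^{2\gamma}|V_u-V_{U_i}|\le Cr^{-19/16}\qquad\text{for }r\ge5 .
\end{equation}

\begin{defi}
A Jacobi field $\phi$ on $\s^2\setminus\Lambda$ is \emph{tempered} if, in the centered coordinate at each $p_i$, there is $b_i\in\R^2$ such that $\phi-T_{b_i}u$ satisfies \eqref{tb}. It is \emph{decaying} if $\phi/u\to0$ at each $p_i$.
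\end{defi}

The vector $b_i$ is unique. It plays the role of the variation of $q_i$.

\begin{lem}\label{decay}
A decaying Jacobi field is tempered, and $\phi=T_{b_i}u+O(r^{-3/2})$ at each end.
\end{lem}

\begin{proof}
In the centered coordinate, $V_u-V_U=O(r^{-2\gamma-3/2+\delta})$. So Lemma \ref{killing} applies, and $\psi=\phi-T_bu$ has $\psi^\perp=O(r^{-3/2})$. Also
\[
\fl\psi_0-V_U\psi_0=O(r^{-2\gamma-3/2}).
\]
Let $J_\rho\in\mathcal J_U$ agree with $\psi_0$ at $\rho$ and $2\rho$. By Proposition \ref{main}(iii),
\[
\psi_0-J_\rho=O\big((1+\|J_\rho\|)w_\rho\big)
\]
uniformly in $\rho$, for any norm on $\mathcal J_U$. If $\|J_\rho\|$ were unbounded, some nonzero element of $\mathcal J_U$ would be $O(r^{-3/2})$, contrary to Lemma \ref{radial}. So a subsequence converges to $J$ with $\psi_0-J=O(r^{-3/2})$. Then $J/U\to0$, and $J=0$.
\end{proof}

\subsection{Flux}

Let $k_\gamma$ be the positive kernel of $\fl$. Let $\chi$ be a cutoff equal to $1$ near $p_i$ and to $0$ near the other points. For integrable Jacobi fields $\phi,\psi$ put
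\[
\omega_i(\phi,\psi)=\int\phi\,[\fl,\chi]\psi
=\frac12\iint k_\gamma\,\big(\chi(x)-\chi(y)\big)\big(\phi(x)\psi(y)-\phi(y)\psi(x)\big).
\]
This is conformally invariant. The same expression vanishes when $\chi$ is supported away from $\Lambda$, and when $\chi\equiv1$. So $\omega_i$ does not depend on $\chi$, and
\begin{equation}\label{balance}
\sum_i\omega_i(\phi,\psi)=0 .
\end{equation}

\begin{lem}\label{flux}
There is $H_i>0$ with the following property. Let $\phi$ be tempered, and set $F_i=\omega_i(Du,\phi)$. Write a conformal vector field in the centered coordinate as $K=Z_s+cD+c'\partial_\vartheta+T_{b'}$. Then
\[
\omega_i(Ku,\phi)=H_i\,s\cdot b_i+cF_i .
\]
If $\phi=O(r^{-1})$, then $F_i=0$.
\end{lem}

\begin{proof}
Use a radial cutoff $\chi(\cdot/\rho)$. Suppose that two functions are $O(r^a)$ and $O(r^{a'})$, with $|a|,|a'|\le3/2$ and the corresponding gradient bounds. By scaling, their pairing is $O(\rho^{2\delta+a+a'})$. All gradient bounds needed here follow from \eqref{reg}. This proves the last claim, and shows that $c'$ and $b'$ do not contribute.

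Write $\phi=T_{b_i}u+\psi$ and $Z_su=Z_sU+O(r^{-1/2})$. The pairing of $Z_sU$ with $\psi_0$ vanishes by rotational symmetry. All other terms except the pairing of $Z_sU$ with $T_{b_i}U$ tend to zero as $\rho\to\infty$. That pairing equals $H_i\,s\cdot b_i$, where $H_i$ is the flux of $Z_{e_1}U$ and $T_{e_1}U$ for the solution $U$.

By \eqref{mono} and periodicity, $Z_{e_1}U=\varrho\,T_{e_1}U$ with $\varrho$ radial and $\varrho\asymp r^2$. Take $\chi$ to be a nondecreasing function of $\varrho$. Then
\[
H_i=\frac12\iint k_\gamma\,\big(\chi(x)-\chi(y)\big)\big(\varrho(x)-\varrho(y)\big)\,U'(|x|)U'(|y|)\cos\vartheta\cos\vartheta' .
\]
The angular integral is positive, because $k_\gamma$ decreases with the angle between $x$ and $y$. Hence $H_i>0$.
\end{proof}

\subsection{Jacobi fields as $\gamma\to1$}

Let $\delta_j\to0$ and let $u_j\in\M$ have a limit $(m,\alpha_1,\dots,\alpha_k)$ as in Section \ref{s2}. We pass to subsequences without comment, so that the centers $q_i$ also converge.

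Consider Jacobi fields $\phi_j$ that are $O(r^{5/4})$ at each end and are bounded in $L^1(\s^2)$. Proposition \ref{main}(i) makes the bound $r^{5/4}$ uniform. So $\phi_j$ converges in $L^1(\s^2)$ and in $C^1_{loc}$ to a solution $f$ of $\Delta f+2mf=0$ in $\s^2\setminus\Lambda$. In particular $f\neq0$ if $\|\phi_j\|_{L^1}=1$.

\begin{lem}\label{limit}
Suppose that the $\phi_j$ are tempered. Fix an end, drop its index, and use centered coordinates.
\begin{enumerate}
\item If $\alpha<1$, then $f=A\log r+B+o(1)$. If the $\phi_j$ are decaying, then $A=B=0$. If $\alpha=1$, then $f=\ell\cdot x+A\log r+O(1)$.
\item $F(\phi_j)/(\delta_jh_j)\to2\pi(1-2\alpha)A$.
\item Suppose that $\alpha=1$, or that $\alpha=0$ and $f^\perp=\ell\cdot x/r^2+o(1/r)$. If $\ell\neq0$, then $b_j\ne0$ for large $j$, and $b_j/|b_j|\to\ell/|\ell|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\psi_j=T_{b_j}u_j$, and assume $b_j/|b_j|\to e$ unless $b_j=0$ for all $j$. By \eqref{pot} and Corollary \ref{temp}, $\phi_j-\psi_j$ satisfies \eqref{tb} with constant $C(1+\|\psi_j\|_{L^1})$.

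We claim that $\|\psi_j\|_{L^1}$ is bounded. Otherwise $\psi_j/\|\psi_j\|_{L^1}$ converges to a solution $\psi\ne0$ with $\psi^\perp=O(r^{-9/8})$. By Lemma \ref{reflect}, $\psi\ge0$ on $\{e\cdot x>1\}$ and $\psi\le0$ on $\{e\cdot x<-1\}$. On the first half-plane $\psi$ is superharmonic, and it is not identically zero by unique continuation. Comparison with a Green function gives $\psi(re)\ge c/r$ for large $r$. Thus $\psi(re)-\psi(-re)\ge c/r$, a contradiction.

So $\psi_j\to\psi$, and $f-\psi$ satisfies \eqref{tb}. In the decaying case $f-\psi=O(r^{-3/2})$, by Lemma \ref{decay} and Proposition \ref{main}(i).

Suppose $\alpha<1$. Since $\nabla u_j/(\delta_jh_j)\to\nabla\varphi$, \eqref{slope} shows that $\delta_jh_jb_j$ converges to some $b$. Then
\[
\psi=-b\cdot\nabla\varphi=2(1-\alpha)\,b\cdot x/r^2+o(1/r).
\]
As $r^2m$ decays like a power of $r$, the ordinary differential equation for $f_0$ gives (1). If $\alpha=0$ we get $2b=\ell$, which gives (3).

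Suppose $\alpha=1$. Then $m=0$, and $f$ is harmonic and $O(r^{5/4})$, which gives (1). Also $\psi=\ell\cdot x+O(r^{1/16})$ is nonnegative on $\{e\cdot x>1\}$, which gives (3).

For (2), note that $Du_j/(\delta_jh_j)$ is bounded in $L^1$ and converges in $C^1_{loc}$ to $g=1+x\cdot\nabla\varphi$. For a fixed cutoff, $[\fl,\chi]\to[-\Delta,\chi]$. So the limit is $\oint(f\partial_rg-g\partial_rf)$ over a large circle. Since $g\to2\alpha-1$ at infinity, this equals $2\pi(1-2\alpha)A$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{The linearized problem}

We keep the setting of Lemma \ref{limit}. The first step rules out two kinds of solutions of the limit equation.

\begin{lem}\label{exclude}
Suppose that $F_i(\phi_j)=0$ whenever $\alpha_i=0$. Then neither of the following can happen.
\begin{enumerate}
\item[(a)] The limit is round, and $f$ is a first spherical harmonic whose gradient vanishes nowhere on $\Lambda$.
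\item[(b)] $\alpha_1=1$, and $f$ is a nonconstant affine function in the adapted coordinate at $p_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_i=0$. In the local coordinate $y=x/r^2$ at $p_i$ we have $\nabla f(p_i)=\ell$. A conformal vector field $K=Z_s+\cdots$ has $K(p_i)=-s$. By Lemmas \ref{flux} and \ref{limit}(3), $K\cdot\nabla f(p_i)<0$ implies $\omega_i(Ku_j,\phi_j)>0$ for large $j$.

In case (a), take $K$ to be minus the gradient of $f$ for the round limit metric. All the fluxes are positive, which contradicts \eqref{balance}.

In case (b), let $e$ be the direction of $\nabla f$ and take $K=Z_e+MT_e$ in the centered coordinate at $p_1$. For large $M$, $K\cdot\nabla f<0$ at $p_2,\dots,p_k$. Also $\omega_1(Ku_j,\phi_j)=H_1e\cdot b_1>0$ for large $j$, by Lemma \ref{limit}(3). Again this contradicts \eqref{balance}.
\end{proof}

\begin{prop}\label{linear}
Let $k\ge3$. For $\delta$ small in terms of $\Lambda$, the following hold for every $u\in\M$.
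\begin{enumerate}
\item[(A)] Every decaying Jacobi field is zero.
\item[(B)] The space of tempered Jacobi fields has dimension at most $k$.
\item[(C)] If $k=3$, every tempered Jacobi field that is $O(r^{-3/2})$ at $p_1$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we suppose that the claim fails along a sequence $\delta_j\to0$. We normalize the fields in $L^1(\s^2)$, so that their limits are nonzero.

(A) All the $F_i$ vanish. Suppose that some $\alpha_i$ equals $1$, say $\alpha_1$. By Lemma \ref{limit}(1), $f$ is affine and vanishes at $p_2$, which is case (b) of Lemma \ref{exclude}. Otherwise $f$ is bounded and tends to zero at each point of $\Lambda$. For a flat limit this gives $f=0$. For a cone metric, Lemma \ref{bounded} leaves only case (a). This proves (A).

If $\Lambda$ lies on a circle, the odd part of a tempered field is $O(r^{-1})$ at each end, so it is decaying. By (A), all tempered fields are then even.

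(B) Take spaces of tempered fields of dimension $k+1$. Since the convergence is strong in $L^1$, their limits form a space of dimension $k+1$.

Suppose first that all $\alpha_i<1$. Let $\mathcal K$ be the space of bounded solutions of the limit equation, restricted to even ones if $\Lambda$ lies on a circle. Evaluation on $\Lambda$ is injective on $\mathcal K$. For a flat limit this is clear. Otherwise it follows from Lemma \ref{bounded}, since a first spherical harmonic vanishing on $\Lambda$ is odd with respect to a circle containing $\Lambda$. The map $f\mapsto(A_1,\dots,A_k)$ has its kernel in $\mathcal K$. By Green's formula, $\sum A_ig(p_i)=0$ for all $g\in\mathcal K$. So the dimension is at most $\dim\mathcal K+(k-\dim\mathcal K)=k$, a contradiction.

Suppose now that $\alpha_1=1$. We can choose $\phi_j$ with $F_2=\dots=F_k=0$ and vanishing at a fixed regular point. By Lemma \ref{limit}(2), $A_2=\dots=A_k=0$. So $f$ is a nonconstant affine function, contrary to Lemma \ref{exclude}.

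(C) By Proposition \ref{main}(i), $f=O(r^{-3/2})$ at $p_1$. So $f$ extends across $p_1$ and vanishes there to first order. It is even with respect to the circle through $\Lambda$.

We first derive an exact relation for $\gamma<1$. Use a centered coordinate at $p_2$ in which $p_1$ and $p_3$ are real. By Proposition \ref{asym} we may assume $p_1\le0\le p_3$. Write the vector $b_2$ of $\phi_j$ as $be_1$. Consider the conformal vector field
\[
K=Z_{e_1}-2p_3D-p_3^2T_{e_1},
\]
which is $(z-p_3)^2\partial_z$ in complex notation. It is a translation in the adapted coordinate at $p_3$, so $\omega_3(Ku_j,\phi_j)=0$. Also $\omega_1(Ku_j,\phi_j)=0$, because $b_1=0$ and $F_1=0$. By \eqref{balance} and Lemma \ref{flux},
\begin{equation}\label{sign}
H_2\,b=2p_3F_2,\qquad\text{and hence}\qquad bF_2\ge0 .
\end{equation}
We now go through the possible limits. The roles of $p_2$ and $p_3$ are symmetric.

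\emph{Three cone points.} Lemma \ref{three} gives $f=0$.

\emph{A football with cone points $p_2,p_3$.} The part of $f$ with zero mean over the circles of symmetry is bounded, so it vanishes by Lemma \ref{bounded}. Then $f$ solves an ordinary differential equation with zero Cauchy data at $p_1$, and $f=0$.

\emph{A football with cone points $p_1,p_2$.} Put $p_1=0$ and $p_2=\infty$, with $p_3$ real. Green's formula for $f$ and the solution $\partial_1\varphi$ gives $A_3\,\partial_1\varphi(p_3)=0$. Since $\varphi_r<0$, we get $A_3=0$. As before $f$ is radial, and since it tends to zero at $p_1$ it vanishes.

\emph{A round metric.} Green's formula gives $A_2g(p_2)+A_3g(p_3)=0$ for every first spherical harmonic $g$. If $p_2$ and $p_3$ are not antipodal for this metric, then $A_2=A_3=0$. So $f$ is a first spherical harmonic vanishing to first order at $p_1$, and $f=0$.

If they are antipodal, \eqref{pot} shows that $p_3\to0$ in the centered coordinate at $p_2$. After a shift of $t$,
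\[
f=A(t\tanh t-1)+B\tanh t+B'\frac{\cos\vartheta}{\cosh t}.
\]
Vanishing to first order at $p_1=(t_1,\pi)$ gives $B=-At_1$ and $B'=-A\cosh t_1$. So $A\neq0$, and we may take $A>0$. Lemma \ref{limit} then gives $F_2>0$ and $b<0$ for large $j$. This contradicts \eqref{sign}.

\emph{A flat limit with $\alpha_2,\alpha_3<1$.} With $p_1=\infty$, $f$ is a linear combination of $1$, $\log|x-p_2|$ and $\log|x-p_3|$. It is $O(r^{-3/2})$, so $f=0$.

\emph{A flat limit with $\alpha_2=1$.} In the coordinate of \eqref{sign}, $f=\ell x_1+A\log|x-p_3|+B$. From $\nabla f(p_1)=0$ we get $\ell=A/(p_3-p_1)$. So $A\ne0$, and we may take $A>0$. Lemma \ref{limit} gives $F_2<0$ and $b>0$ for large $j$. This contradicts \eqref{sign} and completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Part (1) is Proposition \ref{linear}(A). For part (2), fix $\gamma$ and $u\in\M$. In this subsection constants may depend on both. Let $\UU=(\UU_1,\dots,\UU_k)$ denote a tuple of models $\UU_i=U_i(\cdot-q_i)$, near the tuple $\UU^0$ of $u$. By Lemma \ref{radial} these tuples form a manifold of dimension $4k$. With fixed cutoffs $\chi_i$ supported near $p_i$, put
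\[
w_\UU=u+\sum_i\chi_i(\UU_i-\UU_i^0),\qquad L_\UU=P_\gamma-\beta c_\gamma w_\UU^{\beta-1}.
\]

\emph{Step 1: linear theory.} Let $Y$ be the space of continuous functions on $\s^2\setminus\Lambda$ that are $O(d^{-3/4})$. Let $X$ be the space of continuous $\phi=O(d^{5/4-2\delta})$ with $P_\gamma\phi\in Y$. In adapted coordinates these bounds read $O(r^{-2\gamma-5/4})$ and $O(r^{-5/4})$.

For $g\in Y$, the potential $P_\gamma^{-1}g$ equals its first order Taylor polynomial at $p_i$ up to $O(d^{5/4-2\delta})$. Hence $P_\gamma:X\to Y$ is injective and its range has codimension $3k$. By Proposition \ref{main}(i), the operators $L=P_\gamma-s\beta c_\gamma w_\UU^{\beta-1}$, $0\le s\le1$, satisfy
\begin{equation}\label{fred}
\|\phi\|_X\le C\big(\|L\phi\|_Y+\|\phi\|_{L^1}\big)
\end{equation}
uniformly in $s$ and $\UU$. Since $X$ embeds compactly in $L^1$, they all have index $-3k$. By (A), $L_{\UU^0}$ is injective.

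The projection onto its cokernel is continuous under bounded, locally uniform convergence, by \eqref{fred}. So its range has a complement $E\subset C_c^\infty(\s^2\setminus\Lambda)$, of dimension $3k$. By \eqref{fred} and compactness, the maps $(\phi,e)\mapsto L_\UU\phi-e$ from $X\oplus E$ to $Y$ have uniformly bounded inverses for $\UU$ near $\UU^0$.

\emph{Step 2: reduction.} The error $P_\gamma w_\UU-c_\gamma w_\UU^\beta$ is uniformly $O(r^{-2\gamma-3/2})$ at each end, and it tends to zero locally as $\UU\to\UU^0$. So it tends to zero in $Y$. The contraction principle gives a unique small pair $(\phi_\UU,e_\UU)\in X\oplus E$ such that $v_\UU=w_\UU+\phi_\UU$ solves
\[
P_\gamma v_\UU-c_\gamma v_\UU^\beta=e_\UU .
\]
By uniqueness and compactness, $e_\UU$ and $v_\UU$ depend continuously on $\UU$, the latter locally uniformly.

If $e_\UU=0$, then $v_\UU\in\M$ and its models are $\UU$. Conversely, let $\tilde u\in\M$ be near $u$, with models $\UU$. By \eqref{unif}, $\tilde u-w_\UU$ is small in $X$, so $\tilde u=v_\UU$. Thus $\{e_\UU=0\}$ is homeomorphic to a neighborhood of $u$ in $\M$.

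\emph{Step 3: differences.} Let $\UU_j\neq\tilde\UU_j$ both tend to $\UU^0$, with $e_{\UU_j}=e_{\tilde\UU_j}$. Write $v_j,\tilde v_j$ for the corresponding functions, $q_{i,j},\tilde q_{i,j}$ for their centers, and
\[
N_j=\|v_j-\tilde v_j\|_{L^1}+\sum_i|q_{i,j}-\tilde q_{i,j}| .
\]
We claim that a subsequence of $(v_j-\tilde v_j)/N_j$ converges to a nonzero tempered Jacobi field of $u$.

By Proposition \ref{main}(i), a subsequence converges in $L^1$ and locally uniformly to a Jacobi field $\phi$. We may assume $(q_{i,j}-\tilde q_{i,j})/N_j\to b_i$. Corollary \ref{temp} applies to $v_j(\cdot+q_{i,j})-\tilde v_j(\cdot+\tilde q_{i,j})$, whose norm in $L^1(B_R)$ is at most $CN_j$. In the limit, $\phi-T_{b_i}u$ satisfies \eqref{tb}. So $\phi$ is tempered. If $\phi=0$, then every $b_i=0$, which contradicts the normalization.

\emph{Step 4: conclusion.} By (B), there are regular points $x_1,\dots,x_k$ at which no nonzero tempered Jacobi field vanishes simultaneously. By Step 3, the continuous map
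\[
\UU\mapsto\big(e_\UU,v_\UU(x_1),\dots,v_\UU(x_k)\big)\in E\times\R^k
\]
is injective near $\UU^0$. Both sides have dimension $4k$, so it is a local homeomorphism by invariance of domain. Hence $\{e_\UU=0\}$ is a $k$-manifold near $\UU^0$. \qed

\subsection{Proof of Theorem \ref{th1}}

Let $p_1=\infty$, $p_2=-e_1$, $p_3=e_1$. Proposition \ref{asym} defines a continuous map
\[
\pi:\M\to\D\times[-1,1],\qquad\pi(u)=(U,q),
\]
by \eqref{model}. By Theorem \ref{th2}, $\M$ is a three-manifold.

\emph{The map $\pi$ is a local homeomorphism.} Suppose that two sequences of distinct solutions converge to $u$ and have the same images. Step 3 above gives a nonzero tempered Jacobi field of $u$. By Proposition \ref{main}(i) it is $O(r^{-3/2})$ at $p_1$, contrary to (C). So $\pi$ is locally injective. By invariance of domain it is open as a map into $\D\times\R$. In particular it takes values in $\D\times(-1,1)$.

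\emph{The map $\pi:\M\to\D\times(-1,1)$ is proper.} Let $\pi(u_j)\to(U,q)$ with $|q|<1$. By Lemma \ref{apriori}, a subsequence of $u_j$ converges locally uniformly and in $L^1$ to a solution $u$. By \eqref{unif}, $u$ satisfies \eqref{model}, so it is positive and singular at $p_1$. If it were regular at $p_3$, it would be an element of $\D$ centered at $p_2$, and $q$ would be $-1$. Likewise it is singular at $p_2$. So $u\in\M$.

Hence $\pi$ is a covering of the simply connected space $\D\times(-1,1)$. It has at least one sheet, because $\M\ne\emptyset$ by \cite[Theorem 1.1]{ADGW}.

\emph{There is only one sheet.} It suffices to look at one fiber. Let $U^{\rm cyl}\in\D$ be the homogeneous solution. Suppose that $\delta_j\to0$ and that $u_j\neq\tilde u_j$ both have image $(U^{\rm cyl},0)$. The constant $r^{2\gamma}V_{U^{\rm cyl}}$ tends to zero by Lemma \ref{apriori}(3). By \eqref{pot} and \eqref{slope}, both sequences have flat limits with $\alpha_1=1/2$, and $\tilde h_j/h_j\to1$. In particular $\alpha_2,\alpha_3\le1/2$ for both. Put
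\[
N_j=\|u_j-\tilde u_j\|_{L^1}+\delta_jh_j\sum_{i=2,3}|q_{i,j}-\tilde q_{i,j}| .
\]
By Proposition \ref{main}(i), $(u_j-\tilde u_j)/N_j$ converges in $L^1$ to a harmonic function $f$ on $\s^2\setminus\Lambda$, which is $O(r^{-3/2})$ at $p_1$.

For $i=2,3$, let $b_i$ be the limit of $\delta_jh_j(q_{i,j}-\tilde q_{i,j})/N_j$. Apply Corollary \ref{temp} to $u_j(\cdot+q_{i,j})-\tilde u_j(\cdot+\tilde q_{i,j})$. By \eqref{height}, its norm in $L^1(B_R)$ is at most $CN_j$. Using \eqref{slope} for $\tilde u_j$, we find at $p_i$
\[
f_0=O(r^{1/16}),\qquad f^\perp=2(1-\tilde\alpha_i)\,b_i\cdot x/r^2+o(1/r).
\]
So $f$ has at most logarithmic singularities at $p_2$ and $p_3$. Since it is $O(r^{-3/2})$ at $p_1$, it vanishes. Then $b_2=b_3=0$, which contradicts the definition of $N_j$.

Therefore $\pi$ is a homeomorphism for $\gamma$ close to $1$. Since $\D\cong\R^2$, the theorem follows. \qed

\end{document}
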